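\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\herm}{{\sf H}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bSig}{\boldsymbol{\Sigma}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\asto}{\overset{\rm a.s.}{\longrightarrow}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
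\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Variational Proof of the Deterministic Equivalent for Correlated MIMO Multiple Access Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article gives a short proof of the deterministic equivalent of Couillet, Debbah and Silverstein for sums of Kronecker-correlated Gram matrices. The hypotheses are the original ones: entries with finite variance, correlation matrices with tight eigenvalue distributions, and an arbitrary nonnegative additive term. The random columns are replaced one at a time by multiples of their covariance matrices. A telescoping sum then shows that the expected log-determinant is, to leading order, the minimum of an explicit function. The fixed-point equations are the first-order conditions for this minimum, and the Stieltjes transform is its derivative. No stability analysis of the equations is needed, and the entries are never truncated before the model is analysed. The deterministic equivalent of the Shannon transform is the minimum value itself.
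\end{abstract}

\begin{IEEEkeywords}
Deterministic equivalent, random matrix theory, Kronecker model, MIMO, MAC, adaptive interpolation.
\end{IEEEkeywords}

\section{Introduction}
The ergodic rates of a multiple input multiple output multiple access channel (MIMO-MAC) are expected log-determinants of random matrices. They are hard to evaluate when the antennas are correlated at both ends of each link. One therefore uses \emph{deterministic equivalents}, which are nonrandom quantities whose distance to the true ones vanishes as the dimensions grow. For the Kronecker model, Couillet, Debbah and Silverstein \cite{CDS} obtained such equivalents for the Stieltjes transform and the Shannon transform. Their main theorem asks very little. The entries need only a finite variance, the correlation matrices need not commute, and their norms may grow at any speed as long as their eigenvalue distributions are tight.

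The proof in \cite{CDS} follows the resolvent method of Silverstein and Bai \cite{SB}, which has two stages. One first shows that certain traces of the resolvent nearly satisfy a system of equations. One then proves \emph{stability}, meaning that a near-solution is close to the exact solution. In \cite{CDS}, the first stage uses two truncations of the entries and sixth-moment bounds. The second uses Perron--Frobenius theory and the theorems of Gershgorin and Rouch\'e, and powers of $\log N$ are tracked through both. Under boundedness assumptions, the second stage can be shortened by working far from the spectrum; see Hachem \emph{et al.} \cite{HLN} and Wagner \emph{et al.} \cite{WCDS}. Wen \emph{et al.} \cite{WEN} extend the theorem to non-diagonal transmit correlations, under a trace normalisation, by reducing it to Gaussian entries and treating that case separately. Yaskov \cite{YAS} gives a very short resolvent proof for the uncorrelated model, where the system is one quadratic equation. Recently, Louart \cite{LOU} and Deitmar \cite{DEI} have obtained quantitative bounds for broad related models, again through stability estimates. To our knowledge, all the available proofs for the model of \cite{CDS} go through both stages.

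In this article, we use neither stage. We compute the log-determinant first, by a telescoping sum which contains one free weight for each column. The best weight for a column depends only on the weights of the earlier columns. The weights can thus be chosen one after another, and there is no coupled system whose stability would have to be studied.

Several ideas are borrowed. Evaluating one sum rule along a fixed path and along an adapted path is the adaptive interpolation scheme of Barbier and Macris \cite{BM}, developed for Bayesian inference. Exchanging one column at a time is Lindeberg's method, applied to random matrices in, e.g., \cite{KM,YAS2}; here a column is exchanged for a deterministic matrix rather than for a Gaussian column. Differentiating a free energy is a standard device of statistical mechanics. Variational expressions for limiting log-determinants are known in other settings \cite{CBG,KAR,XIE}, and a stationarity property of the Shannon transform formula is used in \cite{CDS} to optimise precoders. From \cite{CDS} we keep the low-rank truncation of the correlation matrices, the block-diagonal replication, and the Cauchy--Schwarz argument for uniqueness, the last in a shortened form. Our contribution is the direct proof of the variational formula in Proposition~\ref{prop:var}, and the deduction of both theorems of \cite{CDS} from it.

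Section~\ref{sec:scope} presents the model and the idea of the proof, Section~\ref{sec:maths} contains the precise statements, and Section~\ref{sec:conclusion} concludes. Complete proofs are in the appendices. Besides textbook analysis, they rely on one outside result, McDiarmid's inequality, which is stated in Appendix~\ref{ap:lemmas}.

\emph{Notation:} We write $(\cdot)^\herm$ for the conjugate transpose, $\|\cdot\|$ for the spectral norm and $\|\cdot\|_F$ for the Frobenius norm. Hermitian matrices are compared in the nonnegative definite order, and $\Im\bA=(\bA-\bA^\herm)/(2i)$. The empirical eigenvalue distribution of $\bA$ is $F^{\bA}$. Finally, $\RR^+=[0,\infty)$, and $C_0(\RR^+)$ is the space of continuous functions vanishing at infinity, with the supremum norm.

\section{Scope and Summary of the Method}
\label{sec:scope}

\subsection{General model}
A receiver with $N$ antennas listens to $K$ users, where $K$ is fixed. User $k$ has $n_k$ antennas and channel $\bR_k^{1/2}\bX_k\bT_k^{1/2}$. The matrix $\bX_k$ is random, and $\bR_k,\bT_k\ge0$ are deterministic. With $\bS\ge0$ deterministic, we study
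\begin{equation}
\label{eq:BN}
\bB_N=\bS+\sum_{k=1}^K\bR_k^{1/2}\bX_k\bT_k\bX_k^\herm\bR_k^{1/2}.
\end{equation}
Write $F_N=F^{\bB_N}$. For $z\in\CC\setminus\RR^+$ and $x>0$, the Stieltjes and Shannon transforms are
\[
m_N(z)=\frac1N\tr(\bB_N-z\bI)^{-1},\qquad
\cV_N(x)=\frac1N\log\det\Big(\bI+\frac1x\bB_N\Big).
\]
When the $\bT_k$ are diagonal, $\bB_N-\bS$ is a sum of $n=n_1+\dots+n_K$ independent rank-one terms $\by_j\by_j^\herm$.

\subsection{Main idea}
For $d>0$, let
\[
h(d)=d-1-\log d.
\]
This function is nonnegative, vanishes at $d=1$, and satisfies, for $a\ge0$,
\begin{equation}
\label{eq:scalar}
da+h(d)-\log(1+a)=h\big(d(1+a)\big).
\end{equation}
Let $\by$ have covariance $\bSig$, and put $a=\tr\bSig\bA^{-1}$. Adding $\by\by^\herm$ to $\bA$ raises $\log\det\bA$ by about $\log(1+a)$, whereas adding $d\bSig$ raises it by about $da$. By \eqref{eq:scalar}, if the second operation is charged an extra $h(d)$, it never gives less than the first, and it gives the same amount for $d=1/(1+a)$. The proof then proceeds as follows:
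\begin{itemize}
\item doing this for every column expresses the expected log-determinant as a minimum over the weights;
\item a minimiser solves the equations of \cite{CDS} at $z=-x$, and differentiating the minimum gives the resolvent;
\item a rank inequality removes the bound on the correlation matrices that the first two steps require.
\end{itemize}

\section{Mathematical Results}
\label{sec:maths}

\subsection{The deterministic equivalents}
Put $c_k=N/n_k$. Call $(e_1,\dots,e_K)$ \emph{admissible at} $z\in\CC\setminus\RR^+$ if all the $\Im e_k$ have the strict sign of $\Im z$ when $z$ is not real, and all the $e_k$ are positive when $z<0$. For such a vector, define
\begin{equation}
\label{eq:G}
g_k=\int\frac{\tau\,dF^{\bT_k}(\tau)}{1+c_k\tau e_k},\qquad
\bG=\Big(\bS+\sum_{k=1}^Kg_k\bR_k-z\bI\Big)^{-1}.
\end{equation}
The inverse exists, because the matrix in brackets has a definite imaginary part when $z$ is not real and is positive definite when $z<0$. The fixed-point system is
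\begin{equation}
\label{eq:system}
e_i=\frac1N\tr\bR_i\bG,\qquad 1\le i\le K.
\end{equation}

\begin{theorem}[Theorem 1 of \cite{CDS}]
\label{th:1}
Let $\bB_N$ be given by \eqref{eq:BN}, and suppose that, for each $k$:
\begin{enumerate}
\item $\sqrt{n_k}\,\bX_k\in\CC^{N\times n_k}$ has i.i.d.\ entries of variance one and arbitrary mean, whose law does not depend on $N$, and $\bX_1,\dots,\bX_K$ are independent;
\item $\bR_k\ge0$ is nonzero, and $\bR_k^{1/2}$ is its nonnegative square root;
\item $\bT_k\ge0$ is diagonal;
\item the sequences $\{F^{\bR_k}\}$ and $\{F^{\bT_k}\}$ are tight;
\item $\bS\ge0$;
\item $0<\liminf_Nc_k\le\limsup_Nc_k<\infty$.
\end{enumerate}
Then the following statements hold.
\begin{itemize}
\item[(i)] For every $N$ and $z\in\CC\setminus\RR^+$, the system \eqref{eq:system} has exactly one admissible solution $(e_k(z))_k$. If $\bG(z)$ is the corresponding matrix, then $m_N^\circ(z)=\frac1N\tr\bG(z)$ is the Stieltjes transform of a probability distribution $F_N^\circ$ on $\RR^+$.
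\item[(ii)] Almost surely, $m_N-m_N^\circ\to0$ uniformly on compact subsets of $\CC\setminus\RR^+$.
\item[(iii)] Almost surely, $F_N-F_N^\circ\Rightarrow0$, that is, $\int f\,dF_N-\int f\,dF_N^\circ\to0$ for all $f\in C_0(\RR^+)$. If $\{F^{\bS}\}$ is tight, this holds for all bounded continuous $f$.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{ap:th1}.
\end{IEEEproof}

\begin{remark}
Independence of the $\bX_k$ and a law not depending on $N$ are used in the proof in \cite{CDS}; we have only made them explicit. The condition $\bR_k\ne0$ is forced by the sign requirement on $e_k$, and a user with $\bR_k=0$ can be deleted. The regions of uniform convergence described in \cite{CDS} are relatively compact in $\CC\setminus\RR^+$, so (ii) covers them. Nothing is assumed about the joint law of the $\bB_N$ for different $N$.
\end{remark}

\begin{remark}
As in \cite{CDS}, the symbol $\Rightarrow$ denotes vague convergence. For arbitrary $\bS$, one cannot allow all bounded continuous $f$. Take $K=1$, $n_1=N$, $\bR_1=\bT_1=\bI$, entries $\pm1$ and $\bS=N^3\bI$. The eigenvalues of $\bB_N$ have finitely many possible values, all in $[N^3,N^3+N]$, while $F_N^\circ$ is an atomless Mar\v{c}enko--Pastur law on $[N^3,N^3+4]$. Hence a single continuous $f$ with $0\le f\le1$ can satisfy $\int f\,dF_N=0$ and $\int f\,dF_N^\circ\ge1/2$ for all large $N$.
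\end{remark}

The second result concerns the mutual information.

\begin{theorem}[Theorem 2 of \cite{CDS}]
\label{th:2}
Keep the hypotheses of Theorem~\ref{th:1}, with $\bS=0$ and standard complex Gaussian entries, but let the $\bT_k\ge0$ be not necessarily diagonal. Suppose that, for some $\alpha>0$, each $\bR_k$ and $\bT_k$ has norm at most $b_N$ and at most $r_N$ eigenvalues above $\alpha$. Fix $x>0$, and suppose that $r_N\log(1+\beta b_N^2/x)=o(N)$ for some $\beta>0$. Then $\cV_N(x)-\cV_N^\circ(x)\asto0$, where
\begin{equation}
\label{eq:V}
\cV_N^\circ(x)=\frac1N\log\det\Big(\bI+\sum_k\delta_k\bR_k\Big)
+\frac1N\sum_k\log\det(\bI+c_ke_k\bT_k)-x\sum_k\delta_ke_k,
\end{equation}
with $e_k=e_k(-x)$ and $\delta_k=g_k/x$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{ap:th2}.
\end{IEEEproof}

\subsection{A variational formula}
Both theorems rest on a statement in which the Kronecker structure plays no role. Given $N\times N$ matrices $\bSig_1,\dots,\bSig_n\ge0$ and $\bA>0$, define
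\[
\Psi_{\bA}(d)=\log\det\Big(\bA+\sum_{j=1}^nd_j\bSig_j\Big)+\sum_{j=1}^nh(d_j),
\qquad d\in(0,\infty)^n.
\]
The first term is at least $\log\det\bA$, and $h$ tends to infinity at $0$ and at $\infty$. So $\Psi_{\bA}$ attains its minimum. At any minimiser $d^\circ$ the gradient vanishes, which reads
\begin{equation}
\label{eq:crit}
d_j^\circ=\frac1{1+\tr\bSig_j\bG^\circ},\qquad\text{where}\quad
\bG^\circ=\Big(\bA+\sum_jd_j^\circ\bSig_j\Big)^{-1}.
\end{equation}
In particular, $d^\circ\in(0,1]^n$.

\begin{proposition}
\label{prop:var}
For each $N$, let $\by_1,\dots,\by_n$ be independent random vectors in $\CC^N$, with $\bSig_j=\EE\,\by_j\by_j^\herm$, and put $\bW=\sum_j\by_j\by_j^\herm$. Suppose that
\begin{equation}
\label{eq:hyp}
n=O(N),\qquad\max_j\|\bSig_j\|=O(1/N),\qquad
\max_j\sup_{0\le\bM\le\bI}\EE\big|\by_j^\herm\bM\by_j-\tr\bSig_j\bM\big|\to0.
\end{equation}
Fix $x>0$. Then, uniformly over deterministic $\bA\ge x\bI$, minimisers $d^\circ$ of $\Psi_{\bA}$, and deterministic Hermitian $\bM$ with $\|\bM\|\le1$,
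\begin{align}
\EE\log\det(\bA+\bW)&=\min\Psi_{\bA}+o(N),\label{eq:logdet}\\
\EE\tr\bM(\bA+\bW)^{-1}&=\tr\bM\bG^\circ+o(N).\label{eq:res}
\end{align}
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{ap:var}.
\end{IEEEproof}

\section{Conclusion}
\label{sec:conclusion}
We have derived the deterministic equivalents of the correlated MIMO-MAC from one sum rule for the log-determinant. The fixed-point system, the Shannon transform formula and the Stieltjes transform appear as the critical point, the value and the derivative of one minimisation problem. All the probabilistic estimates involve positive definite matrices at a real spectral parameter. We have not sought convergence rates, for which \cite{LOU,DEI} may be consulted.

\appendices

\section{Proof of Proposition \ref{prop:var}}
\label{ap:var}

\subsection{The sum rule}
Take a deterministic $d\in(0,1]^n$, and set
\[
\bA_j=\bA+\sum_{i<j}d_i\bSig_i+\sum_{i>j}\by_i\by_i^\herm,\qquad
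a_j=\EE\tr\bSig_j\bA_j^{-1}\ge0.
\]
The matrix $\bA_j\ge x\bI$ is independent of $\by_j$. All the error terms below are uniform in $j$, $d$ and $\bA$.

Let $q_j=\by_j^\herm\bA_j^{-1}\by_j$. Applying \eqref{eq:hyp} conditionally on $\bA_j$, and then Lemma~\ref{le:conc}, we get
\[
\EE|q_j-a_j|\le\EE\big|q_j-\tr\bSig_j\bA_j^{-1}\big|+\EE\big|\tr\bSig_j\bA_j^{-1}-a_j\big|
\le o(1)+\frac{3\sqrt n\,\|\bSig_j\|}{x}=o(1).
\]
Now $\det(\bA_j+\by_j\by_j^\herm)=(1+q_j)\det\bA_j$, and $t\mapsto\log(1+t)$ is $1$-Lipschitz on $\RR^+$. This gives the first of the following two lines, and Lemma~\ref{le:pert}(b) gives the second:
\begin{align*}
\EE\log\det(\bA_j+\by_j\by_j^\herm)&=\EE\log\det\bA_j+\log(1+a_j)+o(1),\\
\EE\log\det(\bA_j+d_j\bSig_j)&=\EE\log\det\bA_j+d_ja_j+O(1/N).
\end{align*}
Subtract the first line from the second, add $h(d_j)$ to both sides, and sum over $j$. The determinants telescope, since $\bA_j+d_j\bSig_j=\bA_{j+1}+\by_{j+1}\by_{j+1}^\herm$. By \eqref{eq:scalar}, we obtain
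\begin{equation}
\label{eq:sumrule}
\Psi_{\bA}(d)=\EE\log\det(\bA+\bW)+\sum_{j=1}^nh\big(d_j(1+a_j)\big)+o(N).
\end{equation}

We use \eqref{eq:sumrule} twice. Taking $d=d^\circ$ and using $h\ge0$ gives
\[
\min\Psi_{\bA}\ge\EE\log\det(\bA+\bW)+o(N).
\]
For the opposite inequality, observe that $a_j$ depends only on $d_1,\dots,d_{j-1}$. We may therefore define $d_j=1/(1+a_j)\in(0,1]$ successively for $j=1,\dots,n$. With this choice, every term of the sum in \eqref{eq:sumrule} is zero. This proves \eqref{eq:logdet}.

\subsection{Differentiation}
Fix $0<u\le x/2$, and let $\bH=\pm u\bM$. Formula \eqref{eq:logdet}, with $x/2$ in place of $x$, applies to both $\bA$ and $\bA+\bH$. Since $d^\circ$ is optimal for $\bA$ and is a competitor for $\bA+\bH$,
\[
\EE\log\det(\bA+\bW+\bH)-\EE\log\det(\bA+\bW)
\le\Psi_{\bA+\bH}(d^\circ)-\Psi_{\bA}(d^\circ)+o(N).
\]
By Lemma~\ref{le:pert}(b), the two differences equal $\EE\tr\bH(\bA+\bW)^{-1}$ and $\tr\bH\bG^\circ$ respectively, each up to an error of at most $Nu^2/x^2$. Using both signs, we find
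\[
\frac1N\Big|\EE\tr\bM(\bA+\bW)^{-1}-\tr\bM\bG^\circ\Big|\le\frac{2u}{x^2}+\frac{o(1)}u.
\]
Letting $N\to\infty$ and then $u\to0$ proves \eqref{eq:res}.

\section{Proof of Theorem \ref{th:1}}
\label{ap:th1}
Parts (ii) and (iii) will be deduced from the convergence
\begin{equation}
\label{eq:goal}
m_N(-x)-m_N^\circ(-x)\asto0\qquad\text{for each }x>0.
\end{equation}

\subsection{Centring and truncation of the correlation matrices}
Write $\bB_N=\bS+\bY\bY^\herm$, where $\bY$ consists of the blocks $\bR_k^{1/2}\bX_k\bT_k^{1/2}$. A change of rank $r$ in $\bY$ changes $\bB_N$ by rank at most $2r$. By Lemma~\ref{le:pert}(a), it changes $m_N(-x)$ by at most $2r/(Nx)$.

Centring the entries is a change of rank at most $K$, and it does not affect \eqref{eq:system}. To prove \eqref{eq:goal}, we may thus assume that the entries are centred.

For $\alpha>0$, replace every eigenvalue $\lambda$ of every $\bR_k$ and $\bT_k$ by $\min(\lambda,\alpha)$. A hat will mark the quantities of this truncated model. Let $\ell_N=\ell_N(\alpha)$ be the total number of eigenvalues that were altered. Then $\rank(\bY-\hat\bY)\le\ell_N$, so
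\begin{equation}
\label{eq:trunc}
|m_N(-x)-\hat m_N(-x)|\le\frac{2\ell_N}{Nx}.
\end{equation}
By hypotheses 4) and 6), $\limsup_N\ell_N(\alpha)/N\to0$ as $\alpha\to\infty$. We call a sequence of models \emph{bounded} if its entries are centred and the $\|\bR_k\|$ and $\|\bT_k\|$ are bounded. The truncated sequence is bounded.

\subsection{Deterministic approximation on the negative axis}
\label{sec:neg}
Each column of $\bY$ has the form $\by_j=\sqrt{\tau_j/n_k}\,\bR_k^{1/2}\bxi_j$. Here $k$ is the user to which column $j$ belongs, $\tau_j$ is the matching diagonal entry of $\bT_k$, and $\bxi_j$ has i.i.d.\ centred entries of variance one. Thus $\bSig_j=\tau_j\bR_k/n_k$.

Take $\bA=\bS+x\bI$ and a minimiser $d^\circ$ of $\Psi_{\bA}$, and put $e_k=\frac1N\tr\bR_k\bG^\circ>0$. Then \eqref{eq:crit} becomes
\begin{equation}
\label{eq:dj}
d_j^\circ=\frac1{1+c_k\tau_je_k},\qquad\text{whence}\quad
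\sum_jd_j^\circ\bSig_j=\sum_kg_k\bR_k.
\end{equation}
So for every $N$, with no bound on the norms, $(e_k)$ is an admissible solution of \eqref{eq:system} at $z=-x$, with matrix $\bG^\circ$. The next subsection shows that it is the only one, and we denote its matrix by $\bG(-x)$.

For a bounded sequence, \eqref{eq:hyp} follows from hypothesis 6) and Lemma~\ref{le:quad}, applied to $\bR_k^{1/2}\bM\bR_k^{1/2}$. Proposition~\ref{prop:var} then gives, for Hermitian $\bM$ of bounded norm,
\begin{equation}
\label{eq:bounded}
\frac1N\EE\tr\bM(\bB_N+x\bI)^{-1}-\frac1N\tr\bM\bG(-x)\to0.
\end{equation}

\subsection{Existence and uniqueness of $m_N^\circ(z)$}
In this subsection $N$ is fixed.

\emph{Uniqueness.} By conjugation, it suffices to treat $\Im z>0$ and $z<0$. Given an admissible solution, put
\[
\kappa_k=\int\frac{c_k\tau^2\,dF^{\bT_k}(\tau)}{|1+c_k\tau e_k|^2},\qquad
(w_k,\bP)=\begin{cases}
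\big(\Im e_k,\ -\Im(\bG^{-1})\big),&\Im z>0,\\
\big(e_k,\ \bG^{-1}\big),&z<0.
\end{cases}
\]
In the first case $-\Im g_k=\kappa_kw_k$, and in the second $g_k\ge\kappa_kw_k$. In both cases, therefore, $\bP-\sum_k\kappa_kw_k\bR_k$ is positive definite. Moreover, $\bG\bP\bG^\herm=\bG^\herm\bP\bG$, the common value being $\Im\bG$ or $\bG$ respectively. Hence
\[
w_i=\frac1N\tr\bR_i\bG\bP\bG^\herm=\frac1N\tr\bR_i\bG^\herm\bP\bG.
\]
Let primes denote a second admissible solution. We use the first expression for $w_i$ and the second for $w_i'$. Since $\bR_i\ne0$, they give
\begin{equation}
\label{eq:strict}
w_i>\sum_ku_{ik}w_k,\qquad w_i'>\sum_ku_{ik}'w_k',
\end{equation}
where $u_{ik}=\frac{\kappa_k}N\|\bR_i^{1/2}\bG\bR_k^{1/2}\|_F^2$ and $u_{ik}'=\frac{\kappa_k'}N\|\bR_k^{1/2}\bG'\bR_i^{1/2}\|_F^2$.

On the other hand, $\bG-\bG'=\sum_k(g_k'-g_k)\bG\bR_k\bG'$. The Cauchy--Schwarz inequality gives $|g_k'-g_k|\le\sqrt{\kappa_k\kappa_k'}\,|e_k-e_k'|$, and, applied again to $\tr\bR_i\bG\bR_k\bG'$,
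\[
|e_i-e_i'|\le\sum_k\sqrt{u_{ik}u_{ik}'}\;|e_k-e_k'|.
\]
Let $\rho=\max_k|e_k-e_k'|/\sqrt{w_kw_k'}$ be attained at $i$. If $\rho>0$, then by \eqref{eq:strict}
\[
\rho\sqrt{w_iw_i'}\le\rho\Big(\sum_ku_{ik}w_k\Big)^{1/2}\Big(\sum_ku_{ik}'w_k'\Big)^{1/2}<\rho\sqrt{w_iw_i'},
\]
which is impossible. So the two solutions coincide.

\emph{Replication.} For $p\ge1$, let $\bB^{(p)}$ be the matrix \eqref{eq:BN} of size $pN$ built from $\bI_p\otimes\bS$, $\bI_p\otimes\bR_k$, $\bI_p\otimes\bT_k$ and independent $pN\times pn_k$ matrices of i.i.d.\ centred Gaussian entries with variance $1/(pn_k)$. As $p\to\infty$, this is a bounded sequence. Its system \eqref{eq:system} does not depend on $p$, so by uniqueness its matrix at $-x$ is $\bI_p\otimes\bG(-x)$. Hence \eqref{eq:bounded} yields, for every $N\times N$ matrix $\bM\ge0$ and every $x>0$,
\begin{equation}
\label{eq:rep}
\frac1N\tr\bM\bG(-x)=\lim_{p\to\infty}\frac1{pN}\EE\tr(\bI_p\otimes\bM)\big(\bB^{(p)}+x\bI\big)^{-1}.
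\end{equation}

\emph{Existence.} By the spectral theorem, the $p$-th term in \eqref{eq:rep} is the integral of $1/(\lambda+x)$ against a positive measure on $\RR^+$ of mass $\frac1N\tr\bM$. Let $\mu_{\bM}$ be a vague subsequential limit of these measures, which exists by Helly's theorem. Then
\[
\frac1N\tr\bM\bG(-x)=\int\frac{d\mu_{\bM}(\lambda)}{\lambda+x},\qquad x>0.
\]
Since $0\le g_k\le\|\bT_k\|$ on the negative axis, $x\bG(-x)\to\bI$ as $x\to\infty$. So $\mu_{\bM}$ has mass $\frac1N\tr\bM$.

Define $e_k(z)=\int(\lambda-z)^{-1}d\mu_{\bR_k}(\lambda)$ and $F_N^\circ=\mu_{\bI}$. The measures $\mu_{\bR_k}$ are nonzero, so $(e_k(z))$ is admissible at every $z\in\CC\setminus\RR^+$. The matrix $\bG(z)$ of \eqref{eq:G} is therefore holomorphic on this connected set. The identities $e_i(z)=\frac1N\tr\bR_i\bG(z)$ and $\frac1N\tr\bG(z)=\int(\lambda-z)^{-1}dF_N^\circ(\lambda)$ hold on the negative axis, hence everywhere. This proves (i).

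\subsection{End of the proof}
Apply \eqref{eq:trunc} to $\bB^{(p)}$, for which $\ell_N$ and $N$ are both multiplied by $p$. Taking expectations and using \eqref{eq:rep} with $\bM=\bI$, we get
\begin{equation}
\label{eq:trunc0}
|m_N^\circ(-x)-\hat m_N^\circ(-x)|\le\frac{2\ell_N}{Nx}.
\end{equation}
Together with \eqref{eq:trunc}, this gives
\begin{equation}
\label{eq:compare}
|m_N(-x)-m_N^\circ(-x)|\le|\hat m_N(-x)-\hat m_N^\circ(-x)|+\frac{4\ell_N}{Nx}.
\end{equation}
For fixed $\alpha$, we have $\EE\,\hat m_N(-x)-\hat m_N^\circ(-x)\to0$ by \eqref{eq:bounded}. Also $\hat m_N(-x)-\EE\,\hat m_N(-x)\asto0$, by Lemma~\ref{le:conc} with $\bM=\bI/N$ and the Borel--Cantelli lemma. Letting $N\to\infty$ in \eqref{eq:compare}, and then $\alpha\to\infty$ through the integers, proves \eqref{eq:goal}.

Now fix a realisation on which \eqref{eq:goal} holds for all rational $x>0$, and let $f_x(\lambda)=1/(\lambda+x)$. The closed linear span of these functions in $C_0(\RR^+)$ contains $f_xf_y=(f_x-f_y)/(y-x)$ for $x\ne y$, and contains $f_x^2$ by continuity. It is thus an algebra, which separates points and vanishes nowhere. By the Stone--Weierstrass theorem, it is all of $C_0(\RR^+)$.

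The functionals $f\mapsto\int f\,dF_N-\int f\,dF_N^\circ$ have norm at most $2$ and tend to zero on a dense subspace. They therefore tend to zero on $C_0(\RR^+)$, uniformly on its compact subsets. This proves the first part of (iii). It also proves (ii), because $z\mapsto(\,\cdot-z)^{-1}$ is a continuous map from $\CC\setminus\RR^+$ to $C_0(\RR^+)$.

Finally, suppose that $\{F^{\bS}\}$ is tight. From $\hat\bG(-x)^{-1}\le\bS+(K\alpha^2+x)\bI$ and \eqref{eq:trunc0},
\[
x\,m_N^\circ(-x)\ge\int\frac{x\,dF^{\bS}(s)}{s+K\alpha^2+x}-\frac{2\ell_N}N.
\]
Hence $\liminf_Nx\,m_N^\circ(-x)\to1$ as $x\to\infty$. Since $1-F_N^\circ(x)\le2\big(1-x\,m_N^\circ(-x)\big)$, the sequence $\{F_N^\circ\}$ is tight. By \eqref{eq:goal}, so is $\{F_N\}$ on our realisation. The convergence therefore extends to bounded continuous $f$, and the proof is complete.

\section{Proof of Theorem \ref{th:2}}
\label{ap:th2}
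The Gaussian matrices $\bX_k$ are unitarily invariant, so we may take the $\bT_k$ diagonal.

\subsection{The formula as a minimum}
For the minimiser \eqref{eq:dj}, with $\bA=x\bI$, we have
\[
\sum_jd_j^\circ\bSig_j=x\sum_k\delta_k\bR_k,\qquad
-\sum_j\log d_j^\circ=\sum_k\log\det(\bI+c_ke_k\bT_k),
\]
and, by \eqref{eq:crit},
\[
\sum_j(1-d_j^\circ)=\sum_jd_j^\circ\tr\bSig_j\bG^\circ=Nx\sum_k\delta_ke_k.
\]
Thus \eqref{eq:V} says that $\cV_N^\circ(x)=\frac1N\min\Psi_{x\bI}-\log x$. Expression \eqref{eq:V} is unchanged by replication. By \eqref{eq:logdet}, it is therefore the limit, as $p\to\infty$, of the expected Shannon transform of $\bB^{(p)}$.

\subsection{Convergence}
The two transforms of any nonnegative definite matrix are related by
\begin{equation}
\label{eq:shannon}
\cV_N(x)=\int_x^\infty\Big(\frac1w-m_N(-w)\Big)dw,\qquad
0\le\frac1w-m_N(-w)\le\frac{\tr\bB_N}{Nw^2}.
\end{equation}
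Apply this to $\bB^{(p)}$, whose expected normalised trace is at most $Kb_N^2$. Taking expectations, and using \eqref{eq:rep} and dominated convergence, we get
\begin{equation}
\label{eq:shannon0}
\cV_N^\circ(x)=\int_x^\infty\Big(\frac1w-m_N^\circ(-w)\Big)dw,\qquad
0\le\frac1w-m_N^\circ(-w)\le\frac{Kb_N^2}{w^2}.
\end{equation}
Next, $\frac1N\tr\bB_N\le b_N^2Z_N$, where $Z_N=\frac1N\sum_k\|\bX_k\|_F^2$ has mean $K$ and variance $O(N^{-2})$. So, almost surely, $Z_N\le2K$ for all large $N$. For these $N$, \eqref{eq:shannon} and \eqref{eq:shannon0}, applied to the original and truncated models, give
\[
|m_N(-w)-m_N^\circ(-w)|\le\frac{2Kb_N^2}{w^2},\qquad
|\hat m_N(-w)-\hat m_N^\circ(-w)|\le\frac{2K\alpha^2}{w^2}.
\]
Here $\alpha$ is the constant in the statement, so that $\ell_N\le2Kr_N$. Fix $L\ge\beta$. Use \eqref{eq:compare} for $w\le x+Lb_N^2$, and the first bound above for larger $w$. This yields
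\[
|\cV_N(x)-\cV_N^\circ(x)|\le\int_x^\infty|\hat m_N(-w)-\hat m_N^\circ(-w)|\,dw
+\frac{8Kr_N}N\log\Big(1+\frac{Lb_N^2}x\Big)+\frac{2K}L.
\]
The integral tends to zero almost surely, by Theorem~\ref{th:1}(ii) and dominated convergence. The middle term tends to zero because $\log(1+Lt)\le(L/\beta)\log(1+\beta t)$ for $t\ge0$. Letting $L\to\infty$ ends the proof.

\section{Useful Lemmas}
\label{ap:lemmas}
The three lemmas below are standard, and we include their proofs. For the last two, compare \cite{GL} and \cite{YAS} respectively.

\begin{lemma}
\label{le:pert}
Let $\bC,\bC'\ge x\bI$ be $N\times N$ matrices, with $x>0$.
\begin{itemize}
\item[(a)] For any $\bM$, $\ \big|\tr\bM(\bC^{-1}-\bC'^{-1})\big|\le\rank(\bC-\bC')\,\|\bM\|/x$.
\item[(b)] For Hermitian $\bH\ge-\frac x2\bI$, $\ \big|\log\det(\bC+\bH)-\log\det\bC-\tr\bH\bC^{-1}\big|\le N\|\bH\|^2/x^2$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
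(a) The matrix $\bC^{-1}-\bC'^{-1}=\bC^{-1}(\bC'-\bC)\bC'^{-1}$ has the same rank as $\bC-\bC'$. Its norm is at most $1/x$, since both inverses lie between $0$ and $\bI/x$.

(b) The eigenvalues $t$ of $\bC^{-1/2}\bH\bC^{-1/2}$ satisfy $t\ge-1/2$ and $|t|\le\|\bH\|/x$. Sum the inequality $|\log(1+t)-t|\le t^2$ over them.
\end{IEEEproof}

McDiarmid's inequality \cite{MCD} is the following statement. If a real function $f$ of $n$ independent variables changes by at most $c$ whenever one variable is changed, then $\Pr(|f-\EE f|\ge t)\le2\exp(-2t^2/(nc^2))$ for all $t>0$.

\begin{lemma}
\label{le:conc}
Let $\bC\ge x\bI$ and $\bM\ge0$ be deterministic, and let $f=\tr\bM(\bC+\sum_i\by_i\by_i^\herm)^{-1}$, where the sum involves at most $n$ independent random vectors. Then
\[
\Pr(|f-\EE f|\ge t)\le2\exp\Big(-\frac{t^2x^2}{2n\|\bM\|^2}\Big),\qquad
\EE|f-\EE f|\le\frac{3\sqrt n\,\|\bM\|}x.
\]
\end{lemma}
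\begin{IEEEproof}
Changing one vector is a perturbation of rank at most two. By Lemma~\ref{le:pert}(a), McDiarmid's inequality applies with $c=2\|\bM\|/x$. The second bound follows by integrating the first.
\end{IEEEproof}

\begin{lemma}
\label{le:quad}
Let $\bxi\in\CC^N$ have i.i.d.\ centred entries of variance one, whose law does not depend on $N$. Then
\[
\sup_{0\le\bM\le\bI}\EE\big|\bxi^\herm\bM\bxi-\tr\bM\big|=o(N).
\]
\end{lemma}
\begin{IEEEproof}
In the second moment of $\sum_{a\ne b}M_{ab}\bar\xi_a\xi_b$, only terms with the same unordered pair $\{a,b\}$ survive. This moment is thus at most $2\tr\bM^2\le2N$.

For the diagonal part $\sum_aM_{aa}(|\xi_a|^2-1)$, split each $|\xi_a|^2$ according to whether it exceeds $\sqrt N$, and centre both pieces. The lower pieces are independent, with variance at most $\sqrt N$ each. Since $0\le M_{aa}\le1$, we obtain
\[
\EE\big|\bxi^\herm\bM\bxi-\tr\bM\big|\le\sqrt{2N}+N^{3/4}
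+2N\,\EE\big[|\xi_1|^2\mathbf 1_{\{|\xi_1|^2>\sqrt N\}}\big]=o(N).
\]
\end{IEEEproof}

\end{document}
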